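\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Hadronic weak decays of $\Lambda_c$ in the quark model with all intermediate baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $W$-exchange amplitudes of $\Lambda_c\to\Lambda\pi^+$, $\Sigma^0\pi^+$ and $\Sigma^+\pi^0$ are summed over all intermediate three-quark states at the physical pion momentum. For any local spin-independent potential and any strange and charm quark masses, the parity-conserving sum reduces to one ground-state overlap for $\Sigma\pi$ and to zero for $\Lambda\pi$, up to a term proportional to $m_\pi^2$. Its cancellations therefore do not amplify SU(3) breaking. The parity-violating sum is obtained in closed form for oscillator forces and gives the observed sign of the strong phase in both channels. The ratio of the two absorptive parts measures the $ud$ correlation in $\Lambda_c$. Suitably normalized, it is $1$ for uncorrelated quarks and $7/3$ for a point-like diquark, while the data limit it to $1.12\pm0.06$. Within the model this excludes a point-like diquark without using an absolute rate, and for Gaussian wave functions it gives an rms $ud$ distance above $0.34$ fm. The absolute rates are fitted, not predicted.
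\end{abstract}
\maketitle

\section{Introduction}

The decays $\Lambda_c\to\Sigma\pi$ have no factorizable amplitude, yet they are as frequent as $\Lambda_c\to\Lambda\pi^+$. The $W$-exchange mechanism responsible for this involves an infinite sum over intermediate baryons. Pole models keep the ground states and the first negative-parity excitations~\cite{LeYaouanc,ChengTseng}, and a recent study of bottom-charmed baryons adds the $2S$ level~\cite{bc}. Current algebra sums the $S$ wave in the soft-pion limit and keeps only the ground states in the $P$ wave~\cite{Zou}, where completeness within the ground-state multiplet can be used~\cite{Groote}. It works reasonably well, but its justification at a pion momentum above $0.8$ GeV has remained an open question~\cite{ChengReview}. Covariant quark models avoid the baryon sum, but give the wrong sign for the $\Sigma\pi$ asymmetry~\cite{covariant}. The strong phases have now been measured~\cite{LHCb,BESIII}. Flavor-symmetry analyses treat them as fit parameters~\cite{fits}, and rescattering has been studied as a separate mechanism~\cite{KeLi}.

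Our starting point is the constituent quark model calculation of Niu, Richard, Wang and Zhao~\cite{NRWZ}. They found large non-factorizable amplitudes, argued that cancellations among pole terms can amplify SU(3) breaking, and concluded that a compact $ud$ diquark is disfavored. Niu, Wang and Zhao~\cite{NWZ} later constrained the Gaussian size parameters with the absolute widths of $\Lambda_c\to\Lambda K^+$ and $\Sigma^0K^+$. Both works keep the oscillator shells $N=0$ and $1$. However, the $\Lambda_c$ lies about $2.5$ quanta above the ground-state hyperons, so the nearest shells are the omitted $N=2$ and $3$.

Here we remove the truncation. The main tool is the continuity equation, used as in Siegert's theorem for photon emission~\cite{Siegert}. It applies because the pion, although hard, is nearly light-like. What it leaves is summed shell by shell, a technique known from meson photoproduction~\cite{Li}. To our knowledge the resulting amplitudes, the relation between the two strong phases, and the diquark test that follows from it are new.

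Section~\ref{sec:frame} contains the derivation, Sec.~\ref{sec:num} the comparison with data, and Sec.~\ref{sec:sum} a summary. The spin algebra and oscillator integrals are in the Appendices.

\section{Framework}\label{sec:frame}

The weak Hamiltonian has $\Delta I=1$, so the two $\Sigma\pi$ amplitudes agree up to a sign and it suffices to treat $\pi^+$ emission. Upper signs refer to $\Sigma^0\pi^+$ and lower signs to $\Lambda\pi^+$. As in Ref.~\cite{NRWZ}, a pole term is of type A if the weak transition comes first and of type B otherwise.

\subsection{Convention}

Quarks 1 and 2 are $u$ or $d$, with mass $m$. Quark 3 is $c$ before the decay and $s$ after it. The Hamiltonians $H_c$ and $H$ of the charmed and strange sectors have the form
\begin{equation}
\sum_j\frac{\bm p_j^2}{2m_j}+\mathcal V(\bm r_1,\bm r_2,\bm r_3).
\end{equation}
The potential includes the rest masses. It is local, independent of spin and isospin, and invariant under translations, rotations, reflections and $1\leftrightarrow2$. The potentials of the two sectors need not be related. Their $L=0$ ground states, including the center-of-mass plane waves, satisfy
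\begin{equation}\label{eq:shell}
H_c\psi_i=M\psi_i,\qquad H\psi_f=(M-\omega)\psi_f,\qquad \omega^2=k^2+m_\pi^2 .
\end{equation}
The $\Lambda_c$ is at rest and the pion momentum $\bm k$ is along $z$. The spin-space states are $|i\ra=\chi^\rho\psi_i$, $|f_+\ra=\chi^\lambda\psi_f$ and $|f_-\ra=\chi^\rho\psi_f$. The light flavors are $(ud-du)/\sqrt2$ initially and $(ud\pm du)/\sqrt2$ finally. All intermediate baryons are contained in
\begin{equation}
G=(M-H)^{-1},\qquad G_c=(M-\omega-H_c)^{-1}.
\end{equation}

We drop the overall momentum delta function and define
\begin{equation}
F_j=e^{-ikz_j},\qquad \delta=\delta^3(\bm r_2-\bm r_3),\qquad I_j=\la\psi_f|\delta F_j|\psi_i\ra,\qquad I\equiv I_2 .
\end{equation}
The decay amplitude is written as
\begin{equation}\label{eq:SP}
\mathcal M=\frac{igI}{f}\,(S+P\sigma_z),\qquad g=\frac{G_F}{\sqrt2}V_{cs}V_{ud}\,c_-,
\end{equation}
where $f=130$ MeV and $c_-$ is the Wilson coefficient for a color-antitriplet pair. The partial width is $kE_f|gI/f|^2(|S|^2+|P|^2)/(2\pi M)$, with $E_f$ the hyperon energy. Since the hyperon moves along $-z$, the Lee--Yang parameters are
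\begin{equation}\label{eq:LY}
\alpha+i\beta=\frac{-2S^*P}{|S|^2+|P|^2},\qquad \gamma=\frac{|S|^2-|P|^2}{|S|^2+|P|^2}.
\end{equation}

\subsection{Non-relativistic form of the interactions}

\subsubsection{Weak and pion vertices}

To first order in the velocities, a left-handed field is $(1-\bm\sigma\cdot\bm p/2m)\varphi$, with $\varphi$ the Pauli spinor. The $V-A$ product of such fields has the spin structure $1-\bm\sigma_2\cdot\bm\sigma_3=4\cP$, where $\cP$ projects the pair $(23)$ on spin zero. Using $\bm\sigma_3\cP=-\bm\sigma_2\cP$, the $dc\to us$ operator is
\begin{equation}\label{eq:h}
h=4g\,\cP\delta-2g\left(\bm\sigma_2\cdot\bm w'\,\cP\delta+\delta\,\cP\,\bm\sigma_2\cdot\bm w\right),\qquad
\bm w=\frac{\bm p_2}{m}-\frac{\bm p_3}{m_c},\quad \bm w'=\frac{\bm p_2}{m}-\frac{\bm p_3}{m_s}.
\end{equation}
The first term is parity conserving (PC) and the rest is parity violating (PV).

In the chiral quark model~\cite{MG} the pion couples through $g_A\bar q\gamma^\mu\gamma_5(\partial_\mu\Pi)q$. For $\pi^+$ emission $\Pi=\tau^-e^{i\omega t-ikz}/f$, where $\tau^-$ turns $u$ into $d$. The vertex on quark $j$ is $\tau_j^-O_j$, with
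\begin{equation}\label{eq:O}
O_j=\frac{ig_A}{f}\left[L_j-\frac{\omega}{m}\,\bm\sigma_{j\perp}\cdot\bm p_{j\perp}F_j\right],\qquad
L_j=\sigma_{jz}\left(kF_j-\frac{\omega}{2m}\{p_{jz},F_j\}\right).
\end{equation}
Apart from overall constants, Eqs.~(\ref{eq:h}) and (\ref{eq:O}) are the operators of Ref.~\cite{NRWZ}.

\subsubsection{Pion emission at the weak vertex}

The same Lagrangian fixes the contact terms. The field that couples to the $W$ is $(1+i\Pi)q_L$, and the Dirac equation gives the lower component of $q$ as $(\bm\sigma\cdot\bm p-g_A\dot\Pi)\varphi/2m$. Each $u$ or $d$ leg of the weak vertex therefore carries
\begin{equation}\label{eq:leg}
\left[(1+i\Pi)\left(1-\frac{\bm\sigma\cdot\bm p}{2m}\right)+\frac{g_A\dot\Pi}{2m}\right]\varphi .
\end{equation}
Let $\hat h$ be $h$ with $\delta$ replaced by $\delta F_2$. Emission from the outgoing and incoming legs gives the first and second terms in each parenthesis of
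\begin{equation}\label{eq:contact}
\mathcal M^{\rm con}_\pm=\frac if\,\la f_\pm|-(1\pm1)\,\hat h+(1\mp1)\frac{g_A\omega}{2m}\,\hat h^{PC}|i\ra .
\end{equation}
The $\hat h$ term becomes the current-algebra commutator for a soft pion. Its incoming-leg part has the quark topology of the color-suppressed diagram, which Ref.~\cite{NRWZ} computes with a Gaussian pion. We use Eq.~(\ref{eq:contact}) in place of that diagram.

Finally, $\bar u\gamma^\mu(1-\gamma_5)d$ contains $-f^2\partial^\mu\Pi_{du}$, which yields direct pion emission,
\begin{equation}
\mathcal M^{\rm dir}=-i\frac{G_F}{\sqrt2}V_{cs}V_{ud}\,a_1f\,k_\mu\la\Lambda|\bar s\gamma^\mu(1-\gamma_5)c|\Lambda_c\ra\equiv-\frac{igI}{f}\,T\,(1+r\sigma_z).
\end{equation}
Here $a_1$ is the usual factorization coefficient. The number $r$ is the ratio of the axial and vector form factors at $q^2\simeq0$, and $T>0$ when $a_1$, $c_-$ and $I$ are positive.

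\subsection{Amplitudes}

\subsubsection{Summation of the pole terms}

Projecting on flavor and using the $1\leftrightarrow2$ symmetry to put the weak vertex on the pair $(23)$, the A and B terms are
\begin{equation}\label{eq:pole}
\mathcal M^{\rm pole}_\pm=\la f_\pm|(O_2\pm O_1)\,G\,h\ \pm\ h\,G_c\,(O_1-O_2)|i\ra .
\end{equation}
Put $Q_j=\sigma_{jz}F_j$. The potential commutes with $Q_j$, and $[\bm p_j^2,F_j]=-k\{p_{jz},F_j\}$. Hence
\begin{equation}
L_j=kQ_j+\frac\omega k[H,Q_j]=kQ_j+\frac\omega k[H_c,Q_j].
\end{equation}
By Eq.~(\ref{eq:shell}), $\la f|[H,Q_j]=\la f|Q_j(G^{-1}-\omega)$ and $[H_c,Q_j]|i\ra=-(G_c^{-1}+\omega)Q_j|i\ra$. This gives the exact identities
\begin{equation}\label{eq:ward}
\la f|L_jG=\frac\omega k\la f|Q_j-\frac{m_\pi^2}{k}\la f|Q_jG,\qquad
G_cL_j|i\ra=-\frac\omega kQ_j|i\ra-\frac{m_\pi^2}{k}G_cQ_j|i\ra .
\end{equation}
The propagators survive only in the terms with the coefficient $m_\pi^2/k\simeq24$ MeV. We omit these remainders in what follows and evaluate them in Appendix~\ref{app:osc}. No expansion in $k$ has been made.

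Since $Q_1$ commutes with $h$, emission from quark 1 cancels between the A and B terms. With $\bar g=g_A\omega/k$, the longitudinal part of Eq.~(\ref{eq:pole}) becomes local:
\begin{equation}\label{eq:long}
\mathcal M^L_\pm=\frac{i\bar g}{f}\,\la f_\pm|Q_2h\pm hQ_2|i\ra .
\end{equation}

The transverse part of $O_j$ does not contribute together with $h^{PC}$. Indeed, $\bm p_\perp$ changes the orbital angular momentum about $z$, while $F_j$, $\delta$, $G$ and $G_c$ conserve it. Equation~(\ref{eq:long}) thus contains the whole PC pole sum. With the spin elements of Appendix~\ref{app:spin}, and in units of $(ig\bar g/f)\sigma_z$,
\begin{equation}\label{eq:AB}
\begin{aligned}
\Lambda\pi^+:&\quad A=-(I_1+I_2),&B&=I_1+I_2,&A+B&=0,\\
\Sigma^0\pi^+:&\quad A=-\frac{3I_1+I_2}{\sqrt3},\quad&B&=\sqrt3\,(I_1+I_2),\quad&A+B&=\frac{2I}{\sqrt3}.
\end{aligned}
\end{equation}

This is our first result. It uses only the vertices of Ref.~\cite{NRWZ}, and it holds for every $m_s$, $m_c$ and pair of potentials in the class considered. The destructive interference seen there is an identity. Flavor breaking in the masses or potentials changes the single overlap $I$ and is not amplified. The coefficients are those of ground-state poles with degenerate spin multiplets, as used in current algebra~\cite{Groote}, but they are now established for a hard pion with all excitations included.

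\subsubsection{Complete $S$ and $P$ waves}

Moving $F_2$ next to $\delta$ in Eq.~(\ref{eq:long}) with $F_2\bm p_2=(\bm p_2+\bm k)F_2$ gives
\begin{equation}
Q_2h=\sigma_{2z}\hat h-\frac{k}{2m}\hat h^{PC},\qquad hQ_2=\hat h\sigma_{2z}+\frac k{2m}\hat h^{PC}.
\end{equation}
The $\hat h^{PC}$ terms cancel the last term of Eq.~(\ref{eq:contact}), so that
\begin{equation}\label{eq:local}
\mathcal M^L_\pm+\mathcal M^{\rm con}_\pm=\frac if\la f_\pm|\bar g\,(\sigma_{2z}\hat h\pm\hat h\sigma_{2z})-(1\pm1)\hat h|i\ra .
\end{equation}
By axial symmetry the spatial matrix element of $\hat h$ is $gI(4\cP-2W'\sigma_{2z}\cP-2W\cP\sigma_{2z})$, with the real numbers
\begin{equation}
W=\la\psi_f|\delta F_2w_z|\psi_i\ra/I,\qquad W'=\la\psi_f|w'_z\delta F_2|\psi_i\ra/I .
\end{equation}
Appendix~\ref{app:spin} then shows that Eq.~(\ref{eq:local}) vanishes for $\Lambda\pi^+$. For $\Sigma^0\pi^+$ it gives $S=[6+\bar g(W+W')]/\sqrt3$ and $P=(2\bar g+3W-W')/\sqrt3$.

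There remains the transverse part of $O_j$ together with $h^{PV}$. Its spatial tensors are proportional to $\delta^{ab}$, $a,b\in\{x,y\}$, by symmetry under rotations about $z$ and reflections in planes containing $z$. The contracted spin factors are multiples of the unit matrix, so this part is a pure $S$ wave. The full $P$ waves are therefore
\begin{equation}\label{eq:P}
P_\Lambda=-rT,\qquad P_\Sigma=\frac{2\bar g+3W-W'}{\sqrt3}.
\end{equation}
They are real and contain no resonance.

For the $S$ waves we take, as in Ref.~\cite{NRWZ}, $m_s=m$ and a permutation-symmetric $H$. Then $\la\psi_f|$ and $\la\psi_f|p_1^aF_1G$ are even in $\bm r_2-\bm r_3$, and both give zero on $\bm w'\delta$. In particular $W'=0$. Four sums are left:
\begin{equation}\label{eq:UVZ}
\begin{aligned}
IU\,\delta^{ab}&=\la\psi_f|p_2^aF_2\,G\,w'^b\delta|\psi_i\ra,\qquad
IV_j\,\delta^{ab}=\la\psi_f|p_j^aF_j\,G\,\delta\,w^b|\psi_i\ra\quad(j=1,2),\\
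IZ\,\delta^{ab}&=\la\psi_f|\delta\,w^b\,G_c\,(p_1^aF_1+p_2^aF_2)|\psi_i\ra .
\end{aligned}
\end{equation}
In terms of them,
\begin{equation}\label{eq:S}
\begin{aligned}
S_\Lambda&=-T+\frac{g_A\omega}{m}\,(U+V_1+V_2+Z),\\
S_\Sigma&=\frac{6+\bar gW}{\sqrt3}+\frac{\sqrt3\,g_A\omega}{m}\left(-U+V_1+\frac{V_2}{3}+Z\right).
\end{aligned}
\end{equation}

For oscillator forces let $\alpha_0$ be the size parameter of the hyperon, and $\alpha_\rho$, $\alpha_\lambda$ those of the $\Lambda_c$. Define
\begin{equation}\label{eq:par}
\begin{gathered}
\Omega=\frac{\alpha_0^2}{m},\qquad \Delta=\omega+\frac{k^2}{6m},\qquad \eta=\frac{3m_c}{2m+m_c},\qquad b=\frac{4\alpha_0^2+\alpha_\lambda^2+3\alpha_\rho^2}{12},\\
\epsilon=\frac{\alpha_\rho^2-\alpha_\lambda^2/\eta}{12b},\qquad c_1=\frac{k^2}{6\alpha_0^2}-\frac{k^2}{9b},\qquad c_2=\frac{k^2}{6\alpha_0^2}-\frac{k^2}{36b}.
\end{gathered}
\end{equation}
Appendix~\ref{app:osc} derives
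\begin{equation}\label{eq:osc}
W=\frac{\epsilon k}{m},\quad U=u_2,\quad V_1=-2\epsilon u_1,\quad V_2=\epsilon u_2,\qquad
u_j=e^{-c_2}\sum_{n=0}^\infty\frac{c_j^n}{n!}\,\frac{\Omega}{\Delta-(2n+1)\Omega+i\Gamma_n/2},
\end{equation}
and gives $Z$ as the one-dimensional integral~(\ref{eq:Z}). This completes the sum in both partial waves.

The widths $\Gamma_n$ are an addition to the three-quark Hamiltonian, as in any pole model. We insert them after using Eq.~(\ref{eq:ward}), so that each pole carries its on-shell residue. For a general potential we likewise replace $G$ in Eq.~(\ref{eq:UVZ}) by $[M-H+i\Gamma(H)/2]^{-1}$. The sum $Z$ stays real because $M-\omega$ lies below the charmed spectrum.

\subsubsection{Strong phases and the $ud$ correlation}

Only $U$ and $V_j$ have imaginary parts. Consider
\begin{equation}\label{eq:R}
R\equiv-\frac{\im S_\Sigma}{\sqrt3\,\im S_\Lambda}=\frac{\im(U-V_1-V_2/3)}{\im(U+V_1+V_2)} .
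\end{equation}
This ratio does not depend on $c_-$, $g_A$, $T$, the contact terms, the charmed spectrum or the normalization of $\psi_i$. It can be evaluated in two limits without specifying the hyperon potential or the widths.

Suppose first that $u$ and $d$ occupy independent smooth $s$-wave orbitals around a static charm quark. Then $\bm w\psi_i=0$ at $\bm r_2=\bm r_3$, so $V_j=0$ and $R=1$.

Suppose instead that $\psi_i=a^{-3}\phi((\bm r_1-\bm r_2)/a)\,\Xi$ with $a\to0$. Here $\phi$ is any localized profile with nonzero integral, and $\Xi$ is a smooth function of the diquark--charm separation with $\Xi(0)\ne0$. Let $|0\ra$ be the zero-momentum state with all three quarks at one point. On $\phi$ one has $\bm p_2=-\bm p_1$ and $\bm p_3=0$, while $\nabla\Xi(0)=0$ by parity. Hence, with a common constant $C$,
\begin{equation}
\delta\,\psi_i\to C|0\ra,\qquad \delta\,\bm w\psi_i\to-C\,\frac{\bm p_1}{m}|0\ra .
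\end{equation}
These limits may be taken inside Eq.~(\ref{eq:UVZ}) for any locally bounded hyperon potential, because $\la\psi_f|p_j^aF_jG$ is then a continuously differentiable function by elliptic regularity. Define $K_{jl}\,\delta^{ab}=C\la\psi_f|p_j^aF_jG\,p_l^b|0\ra/(mI)$. Permutation symmetry and $\sum_l\bm p_l|0\ra=0$ imply $K_{jj}=K$ and $K_{jl}=-K/2$ for $j\ne l$. Therefore
\begin{equation}
U=K_{22}-K_{23}=\tfrac32K,\qquad V_1=-K_{11}=-K,\qquad V_2=-K_{21}=\tfrac12K .
\end{equation}
A nonzero strong phase requires $\im K\neq0$, and $K$ then cancels in Eq.~(\ref{eq:R}). We obtain our second result:
\begin{equation}\label{eq:limits}
R=1\quad\text{(uncorrelated $ud$)},\qquad R=\frac73\quad\text{(point-like $ud$ diquark)}.
\end{equation}

The oscillator interpolates between these values. Equation~(\ref{eq:osc}) gives
\begin{equation}\label{eq:Rosc}
R=1+\frac{4\epsilon\,(\bar x-1/3)}{1+\epsilon-2\epsilon\bar x},\qquad \bar x=\frac{\im u_1}{\im u_2}.
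\end{equation}
Assume $\epsilon\ge0$ and $c_1\ge0$, which hold for all parameters used below. Then $\epsilon<1/3$, and $\bar x$ is an average of the powers $(c_1/c_2)^n$ with positive weights, so $0\le\bar x\le1$. Since $\im u_2<0$, Eq.~(\ref{eq:S}) gives $\im S_\Lambda<0<\im S_\Sigma$. Equation~(\ref{eq:P}) gives $P_\Lambda<0<P_\Sigma$. It follows that
\begin{equation}\label{eq:signs}
\beta(\Lambda\pi^+)>0,\qquad\beta(\Sigma\pi)>0
\end{equation}
for any positions and any positive widths of the shells.

\section{Numerical results and discussions}\label{sec:num}

\subsection{Parameters and inputs}

We keep the parameters of Ref.~\cite{NRWZ}: $m=0.35$, $m_c=1.5$, $\alpha_0=0.40$, $\alpha_\rho=0.45$ and $\alpha_\lambda=0.538$, all in GeV. We take $g_A=0.75$~\cite{MG}. The lattice form factors~\cite{Meinel}, $f_+(0)\simeq0.645$ and $g_+(0)\simeq0.576$, give $r=0.89$.

The $\Lambda$ and $\Sigma$ are degenerate in the model, so we use $k=0.825$ GeV for both, except in Table~\ref{tab:PC}. Then
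\begin{equation}
\begin{gathered}
\Omega=0.457\ {\rm GeV},\quad \Delta=2.54\,\Omega,\quad I=0.0050\ {\rm GeV}^3,\\
\epsilon=0.0396,\quad c_1=0.119,\quad c_2=0.561,\quad Z=-0.24,\quad P_\Sigma=1.04 .
\end{gathered}
\end{equation}
All numbers are hand evaluations of the closed forms, for which four terms of the series suffice. We use a common width $\Gamma$ between $0.2$ and $0.5$ GeV. The two strengths $c_-I$ and $T$ are fixed by the branching ratios quoted in Ref.~\cite{NRWZ}, $(1.30\pm0.07)\%$ for $\Lambda\pi^+$ and $(1.29\pm0.07)\%$ for $\Sigma^0\pi^+$.

\subsection{Amplitudes and asymmetries}

Table~\ref{tab:PC} compares Eq.~(\ref{eq:AB}) with the truncated sums. The separate terms change by up to a factor of two, and the net PC pole term of $\Lambda\pi^+$ disappears.

\begin{table}[ht]
\caption{PC pole terms in $10^{-9}\,{\rm GeV}^{-1/2}$, at the physical $k$ of each channel. We use the phases and overall coupling of Ref.~\cite{NRWZ}, so that our ground-state A terms reproduce theirs when their propagator is used.}\label{tab:PC}
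\begin{ruledtabular}
\begin{tabular}{lcccccc}
&\multicolumn{3}{c}{Ground states~\cite{NRWZ}}&\multicolumn{3}{c}{All states}\\
&$A$&$B$&$A+B$&$A$&$B$&$A+B$\\ \hline
$\Lambda\pi^+$&$-16.5$&$22.3$&$5.8$&$-33$&$33$&$0$\\
$\Sigma^0\pi^+$&$19.7$&$-40.7$&$-21.1$&$36$&$-60$&$-24$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[ht]
\caption{Shell sums and amplitudes in the normalization of Eq.~(\ref{eq:SP}).}\label{tab:amp}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\Gamma$ (GeV)&$u_1$&$u_2$&$S_\Sigma$&$S_\Lambda$&$P_\Lambda$&$R$\\ \hline
0.2&$0.24-0.11i$&$-0.24-0.32i$&$3.44+1.02i$&$-3.14-0.59i$&$-1.97$&1.00\\
0.3&$0.26-0.15i$&$-0.15-0.41i$&$3.14+1.29i$&$-2.91-0.74i$&$-1.92$&1.00\\
0.5&$0.27-0.19i$&$0.00-0.47i$&$2.68+1.48i$&$-2.54-0.84i$&$-1.84$&1.01
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[ht]
\caption{Lee--Yang parameters. The $\Lambda\pi^+$ data are averages of the baryon and antibaryon values of Ref.~\cite{LHCb}. The $\Sigma^0\pi^+$ value is the world average quoted in Ref.~\cite{BESIII}.}\label{tab:asy}
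\begin{ruledtabular}
\begin{tabular}{lcccccc}
&\multicolumn{3}{c}{$\Lambda\pi^+$}&\multicolumn{3}{c}{$\Sigma^0\pi^+$}\\
&$\alpha$&$\beta$&$\gamma$&$\alpha$&$\beta$&$\gamma$\\ \hline
Truncated sum~\cite{NRWZ}&$-0.16$&&&$-0.46$&&\\
Current algebra~\cite{Zou}&$-0.93$&0&&$-0.76$&0&\\
This work, $\Gamma=0.2$ GeV&$-0.88$&0.16&0.45&$-0.51$&0.15&0.85\\
This work, $\Gamma=0.3$ GeV&$-0.88$&0.22&0.42&$-0.52$&0.21&0.83\\
This work, $\Gamma=0.5$ GeV&$-0.89$&0.29&0.36&$-0.53$&0.29&0.79\\
Experiment&$-0.785(7)$&$0.38(2)$&$0.49(1)$&$-0.466(18)$&&
\end{tabular}
\end{ruledtabular}
\end{table}

The complete results are in Tables~\ref{tab:amp} and \ref{tab:asy}. No asymmetry was fitted. Most of the discrepancy in $\alpha(\Lambda\pi^+)$ reported in Ref.~\cite{NRWZ} is removed, an improvement to which the lattice value of $r$ and the contact terms also contribute. Both values of $\alpha$ are closer to the data than those of Ref.~\cite{Zou}. The signs~(\ref{eq:signs}) agree with the measured phases $\delta_P-\delta_S\equiv\arg(\alpha+i\beta)$. These are $2.693\pm0.017$ for $\Lambda\pi^+$~\cite{LHCb}, $2.19^{+0.49}_{-0.13}$ for $\Sigma^0\pi^+$ and $2.23^{+0.19}_{-0.06}$ for $\Sigma^+\pi^0$~\cite{BESIII}. The calculated $\beta$ is too small in both channels, more so in $\Sigma\pi$.

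The omitted shells matter for the $S$ wave. At $\Gamma=0.3$ GeV the local term of ${\rm Re}\,S_\Sigma$ is $3.5$. The $N=1$ hyperons add $-1.2$ and the $N=3$ hyperons add $+1.4$, which leaves the total near the commutator value. Unlike Eq.~(\ref{eq:AB}), this cancellation depends on the spectrum. Setting $\Delta=3\Omega$ in Eq.~(\ref{eq:osc}) would give $\alpha(\Sigma\pi)\simeq-0.27$.

The absolute rates are not explained. At $\Gamma=0.3$ GeV the fit needs $c_-I\simeq0.0033\ {\rm GeV}^3$, a third of the Gaussian value for $c_-\simeq2$. It also needs $a_1\simeq0.6$ rather than about $1.1$. By Eq.~(\ref{eq:P}), neither another spin-independent potential nor more intermediate states can cure the second problem, since the $P$ wave of $\Lambda\pi^+$ is given by direct emission alone.

\subsection{Size of the diquark}

Absolute rates are a weak probe of the diquark. Raising $\alpha_\rho$ from $0.45$ to $2$ GeV lowers $I$ by a factor $2.3$, about the size of the QCD factor $c_-$ that Refs.~\cite{NRWZ,NWZ} leave out. The ratio $R$ is free of this ambiguity.

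Normalize the amplitudes of each channel to $|s|^2+p^2=1$, with $p$ real by Eq.~(\ref{eq:P}). The LHCb data give
\begin{equation}
|\im s_\Lambda|=\sqrt{(1+\gamma)/2}\;\sin(\delta_P-\delta_S)=0.375\pm0.013 .
\end{equation}
For $\Sigma^0\pi^+$ we have $|\alpha|=2|p\,{\rm Re}\,s|\le p^2+({\rm Re}\,s)^2=1-(\im s)^2$. Hence
\begin{equation}\label{eq:bound}
R\le\frac{\sqrt{1-|\alpha(\Sigma^0\pi^+)|}}{\sqrt3\,|\im s_\Lambda|}\sqrt{\frac{{\rm BR}(\Sigma^0\pi^+)}{{\rm BR}(\Lambda\pi^+)}}=1.12\pm0.06 .
\end{equation}
The point-like value $7/3$ is twice this limit and is excluded.

For Gaussians we can bound the size itself. Keep $\alpha_0$ and $\alpha_\lambda$ fixed, allow any common width, and put
\begin{equation}
x=\frac{c_1}{c_2}=\frac{3\alpha_\rho^2+\alpha_\lambda^2-4\alpha_0^2}{3\alpha_\rho^2+\alpha_\lambda^2+2\alpha_0^2}.
\end{equation}
Then $\bar x$ is the mean of $x^n$ with weights $c_2^n/(n!\,d_n)$, where $d_n=[\Delta-(2n+1)\Omega]^2+\Gamma^2/4$. Because $\Delta\le3\Omega$, we have $d_n\ge d_0$ for $n\ge2$. Because $c_2<k^2/6\alpha_0^2<1$,
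\begin{equation}
\sum_{n\ge2}(n-1)\frac{c_2^n}{n!}=1-(1-c_2)e^{c_2}<1 .
\end{equation}
The mean of $n$ is therefore below one, and Jensen's inequality gives $\bar x\ge x$. Equation~(\ref{eq:Rosc}) increases with $\bar x$, so setting $\bar x=x$ bounds $R$ from below.

At $\alpha_\rho=1$ GeV one has $\epsilon=0.218$ and $x=0.734$, so $R\ge1.39$. The bound grows for larger $\alpha_\rho$, since $\epsilon$ and $x$ both do. It exceeds the two-standard-deviation limit of Eq.~(\ref{eq:bound}), $1.25$, by more than $10\%$. This margin covers the use of a common $k$: the residues scale as $\omega k^{2n}e^{-k^2/6\alpha_0^2}$, and using the physical momenta changes the ratio by less than $8\%$ for $n=0,1$, phase space included. We conclude that
\begin{equation}
\alpha_\rho<1\ {\rm GeV},\qquad \la(\bm r_u-\bm r_d)^2\ra^{1/2}=\frac{\sqrt3}{\alpha_\rho}>0.34\ {\rm fm}.
\end{equation}

The relation can also be tested. For $\alpha_\rho=0.45$ GeV, Eq.~(\ref{eq:Rosc}) confines $R$ to the interval $[0.95,1.11]$ whatever the shell masses and widths. With $R=1$ the $\Lambda\pi^+$ data imply $|\im s_\Sigma|\simeq0.65$. The measured $\alpha(\Sigma^0\pi^+)$ then leaves two solutions, $\delta_P-\delta_S\simeq2.06$ and $2.37$. The second is within one standard deviation of both BESIII values.

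\section{Summary}\label{sec:sum}

We have summed the pole terms of $\Lambda_c\to\Lambda\pi$ and $\Sigma\pi$ over all three-quark states. Up to $O(m_\pi^2)$ the $P$ waves are independent of the excited spectrum, and the $W$-exchange $P$ wave of $\Lambda\pi^+$ vanishes. Resonances enter only the $S$ waves, where they produce the observed signs of the strong phases. The ratio of the absorptive parts excludes a point-like $ud$ diquark of any profile and gives a lower bound on the Gaussian size, with no use of an absolute rate.

These are results of the non-relativistic quark model, not of QCD. The diquark test assumes SU(6)-symmetric hyperons and attributes the strong phases to the widths of the intermediate states. Three effects lie outside the calculation. Spin-dependent forces replace $m_\pi^2Q_j$ by $m_\pi^2Q_j+\omega[\mathcal V,Q_j]$ in the remainders of Eq.~(\ref{eq:ward}). Vertex corrections of order $1/m^2$ are known to matter for pion emission from radial excitations~\cite{Arifi}. Factorizable amplitudes can rescatter~\cite{KeLi}. The mismatch in the absolute rates shows that some such effect is significant, and it can no longer be attributed to missing three-quark poles.

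\appendix

\section{Spin matrix elements}\label{app:spin}

We use $\chi^\rho_{1/2}=(\uparrow\downarrow\uparrow-\downarrow\uparrow\uparrow)/\sqrt2$ and $\chi^\lambda_{1/2}=(2\uparrow\uparrow\downarrow-\uparrow\downarrow\uparrow-\downarrow\uparrow\uparrow)/\sqrt6$. The range of $\cP$ is the doublet with upper member $\chi^0=(\uparrow\uparrow\downarrow-\uparrow\downarrow\uparrow)/\sqrt2$. Direct evaluation gives
\begin{equation}
\la\chi^\rho|\chi^0\ra=-\frac12,\quad\la\chi^\lambda|\chi^0\ra=\frac{\sqrt3}2,\quad
\la\chi^\rho|\sigma_{2z}|\chi^0\ra=\frac12,\quad\la\chi^\lambda|\sigma_{2z}|\chi^0\ra=\frac1{2\sqrt3}.
\end{equation}
On $\chi^0$ the operator $\bm\sigma_1$ acts as the baryon spin matrix $\bm\sigma$, and on $\chi^\rho$ one has $\bm\sigma_1=-\bm\sigma_2$. Table~\ref{tab:spin} follows.

\begin{table}[ht]
\caption{Matrix elements with the ket $\chi^\rho$. The index $a$ is not summed.}\label{tab:spin}
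\begin{ruledtabular}
\begin{tabular}{ccccccc}
Bra&$\cP$&$\sigma_1^a\cP=\cP\sigma_1^a$&$\sigma_2^a\cP$&$\cP\sigma_2^a$&$\sigma_1^a\cP\sigma_2^a$&$\sigma_2^a\cP\sigma_2^a$\\ \hline
$\chi^\lambda$&$-\sqrt3/4$&$-\sqrt3\,\sigma^a/4$&$-\sigma^a/(4\sqrt3)$&$\sqrt3\,\sigma^a/4$&$\sqrt3/4$&$1/(4\sqrt3)$\\
$\chi^\rho$&$1/4$&$\sigma^a/4$&$-\sigma^a/4$&$-\sigma^a/4$&$-1/4$&$1/4$
\end{tabular}
\end{ruledtabular}
\end{table}

Inserting Eq.~(\ref{eq:UVZ}) in Eq.~(\ref{eq:pole}) and summing over the two transverse directions, the transverse contribution to $S$ is the matrix element of
\begin{equation}
\frac{4g_A\omega}{m}\left[U\,\cP\pm V_1\,\sigma_1^x\cP\sigma_2^x+V_2\,\sigma_2^x\cP\sigma_2^x\mp Z\,\cP\right].
\end{equation}
This gives Eq.~(\ref{eq:S}).

\section{Sums over the oscillator shells}\label{app:osc}

Let $\bm X=(\bm\rho,\bm\lambda)$, with $\bm\rho=(\bm r_1-\bm r_2)/\sqrt2$ and $\bm\lambda=(\bm r_1+\bm r_2-2\bm r_3)/\sqrt6$, and let $\bm p_X$ be its conjugate momentum. Define the two-component vectors $e_{1,2}=(\pm1/\sqrt2,1/\sqrt6)$. In this Appendix the signs label quarks 1 and 2. In the hyperon, quark $j$ is at $e_j\cdot\bm X$ from the center of mass, and in both sectors $\bm p_{j\perp}=e_j\cdot\bm p_{X\perp}$. Furthermore,
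\begin{equation}
m\bm w=d\cdot\bm p_X,\quad m\bm w'=d'\cdot\bm p_X,\qquad d=\Big(-\frac1{\sqrt2},\frac{3}{\eta\sqrt6}\Big),\quad d'=\Big(-\frac1{\sqrt2},\frac3{\sqrt6}\Big).
\end{equation}
The wave functions are $\psi_f\propto e^{-\alpha_0^2X^2/2}$ and $\psi_i\propto e^{-X\cdot\mathsf AX/2}$, with $\mathsf A={\rm diag}(\alpha_\rho^2,\alpha_\lambda^2)$.

At $\bm r_2=\bm r_3$ one has $\bm X=e_1\bm y$ with $\bm y=\bm r_1-\bm r_2$. There
\begin{equation}\label{eq:atcontact}
\psi_f\psi_i\propto e^{-by^2},\qquad \bm w\psi_i=-\frac{6ib\epsilon}{m}\,\bm y\,\psi_i,\qquad F_1=e^{-2iky_z/3},\qquad F_2=e^{iky_z/3}.
\end{equation}
Gaussian integration gives $W=\epsilon k/m$, $I_1=I_0e^{-k^2/9b}$ and $I_2=I_0e^{-k^2/36b}$, where $I_0=(\alpha_0^2\alpha_\rho\alpha_\lambda/3\pi b)^{3/2}$.

For one oscillator mode with size parameter $\kappa$, ground state $\psi_0$ and number operator $N$, the state $e^{iqX}\psi_0$ is coherent. Therefore
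\begin{equation}\label{eq:coh}
\xi^Ne^{iqX}\psi_0=e^{-(1-\xi^2)q^2/4\kappa^2}\,e^{i\xi qX}\psi_0 .
\end{equation}
The coefficient of a given power of $\xi$ is the projection on that shell.

\subsection{A-type terms}

Equations~(\ref{eq:atcontact}) and (\ref{eq:coh}) give
\begin{equation}\label{eq:poisson}
\la\psi_f|F_j\,\xi^N\delta|\psi_i\ra=I_je^{-c_j(1-\xi^2)}=Ie^{-c_2}e^{c_j\xi^2}.
\end{equation}
A transverse $p_j^a$ adds one quantum and multiplies the bra wave function by $-i\xi\alpha_0^2\,e_j\cdot X^a$.

For $U$, the derivative in $w'^b$ must act on this factor, because $d'\cdot e_1=0$. Since $d'\cdot e_2=1$, Eq.~(\ref{eq:poisson}) is multiplied by $\xi\Omega\,\delta^{ab}$. For $V_j$, Eq.~(\ref{eq:atcontact}) and $\la y^ay^b\ra=\delta^{ab}/2b$ give the multiplier $-3\epsilon(e_j\cdot e_1)\,\xi\Omega\,\delta^{ab}$, with $e_1\cdot e_1=2/3$ and $e_2\cdot e_1=-1/3$. Replacing $\xi^N$ by the propagator of shell $N$, which is $(\Delta-N\Omega)^{-1}$ at zero width, yields Eq.~(\ref{eq:osc}).

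This also checks Eq.~(\ref{eq:ward}). On the shell $N=2n$ the longitudinal vertex is
\begin{equation}
k+\frac\omega k\Big(\frac{k^2}{6m}-2n\Omega\Big)=\frac{\omega(\Delta-2n\Omega)-m_\pi^2}{k}.
\end{equation}
For $n=0$ this is the factor $k(1+\omega/6m)$ of Ref.~\cite{NRWZ}. For every $n$ its first term cancels the propagator.

\subsection{B-type terms}

The charmed frequencies are $\Omega_\rho=\alpha_\rho^2/m$ and $\Omega_\lambda=\alpha_\lambda^2/\eta m$. At total momentum $-\bm k$,
\begin{equation}
G_c=-\int_0^\infty dt\,e^{-Dt}\,\xi_\rho^{N_\rho}\xi_\lambda^{N_\lambda},\qquad \xi_{\rho,\lambda}=e^{-\Omega_{\rho,\lambda}t},\qquad D=\omega+\frac{k^2}{2(2m+m_c)}.
\end{equation}
The light quarks are at $\pm\bm\rho/\sqrt2+\eta\bm\lambda/\sqrt6$ from the charmed center of mass. The shift of the center of mass at the weak vertex supplies the phase $e^{i(\eta-1)ky_z/6}$. Equation~(\ref{eq:coh}) and the $\bm y$ integral then give $\la\psi_f|\delta\,\xi_\rho^{N_\rho}\xi_\lambda^{N_\lambda}F_{1,2}|\psi_i\ra=I\Phi_\pm$, where
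\begin{equation}
\ln\Phi_\pm=k^2\left[\frac{4-(1-\eta+\eta\xi_\lambda\pm3\xi_\rho)^2}{144b}-\frac{1-\xi_\rho^2}{8\alpha_\rho^2}-\frac{\eta^2(1-\xi_\lambda^2)}{24\alpha_\lambda^2}\right].
\end{equation}
A transverse $p_j^a$ supplies the factor $ie_j\cdot\mathsf A_\xi X^a$, with $\mathsf A_\xi={\rm diag}(\xi_\rho\alpha_\rho^2,\xi_\lambda\alpha_\lambda^2)$. Letting $w^b$ act on this factor and on $\psi_i$ gives the multiplier $\delta^{ab}\,e_j\cdot\mathsf A_\xi(d+3\epsilon e_1)/m$. Thus
\begin{equation}\label{eq:Z}
Z=-\frac12\int_0^\infty dt\,e^{-Dt}\sum_\pm\left[(1+\eta\epsilon)\,\Omega_\lambda\xi_\lambda\mp(1-3\epsilon)\,\Omega_\rho\xi_\rho\right]\Phi_\pm .
\end{equation}
At $t=0,\ 0.5,\ 1,\ 1.5$ and $2\ {\rm GeV}^{-1}$ the integrand of $-Z$ is $0.450$, $0.167$, $0.070$, $0.031$ and $0.015$ GeV. Boole's rule and the exponential tail give $Z\simeq-0.24$.

\subsection{The $m_\pi^2$ remainders}

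Let $x_j=\la\psi_f|F_jG\delta|\psi_i\ra/I$ and $x_c=\la\psi_f|\delta G_c(F_1+F_2)|\psi_i\ra/I$. The remainders in Eq.~(\ref{eq:ward}) add
\begin{equation}
\frac{g_Am_\pi^2}{k}(x_1+x_2+x_c)\quad\text{to }P_\Lambda,\qquad \frac{g_Am_\pi^2}{\sqrt3\,k}(3x_1+x_2+3x_c)\quad\text{to }P_\Sigma .
\end{equation}
At zero width the formulas above give $x_1=0.76$, $x_2=1.64$ and $x_c=-1.33\ {\rm GeV}^{-1}$. Both additions are below $0.03\,g_A$, compared with $2\bar g/\sqrt3=1.17\,g_A$.

In the A-type $S$-wave remainder, the calculation after Eq.~(\ref{eq:poisson}) applies to the $z$ components with $\xi\Omega$ replaced by $\xi k/m$. It multiplies $U$, $V_1$ and $V_2$ by the common factor $1+m_\pi^2/(2\omega\Omega)=1.025$, which cancels in $R$. The B-type remainder is real and does not enter $R$.

\end{document}
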